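\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spn}{span}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\n}{\mathfrak n}
\newcommand{\fv}{\mathfrak v}
\newcommand{\av}{\overline}

\title{A three-step nilpotent Lie group with a closed geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a simply connected three-step nilpotent Lie group with a
left-invariant Riemannian metric that has a nonconstant closed geodesic.  This
lowers the step of Wheeler's recent example from four to the least possible
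value.  We also show that closed geodesics lift from quotients of nilpotent
groups, and that in dimension at most five they can occur on at most one
simply connected nilpotent group.
\end{abstract}

\maketitle

\section{Introduction}

A question of B\"ohm and Lafuente \cite[Section~8]{BL} asks whether a
homogeneous metric on \(\R^n\) can have a nonconstant closed geodesic.  Wheeler
\cite{Wheeler} recently showed that it can.  His example is a left-invariant
metric on a six-dimensional four-step Carnot group with two generators, and the
geodesic is an orbit of a circle of isometries.  It is natural to ask how simple
such a nilpotent group can be.

The other known results are obstructions.  Berichon \cite{Berichon} gave
nonexistence results for simply connected two-step groups.  In sub-Riemannian
geometry, periodic normal geodesics were excluded by Bravo-Doddoli \cite{BD} in
jet spaces and by Le Donne and Paddeu \cite{LP} in all Carnot groups.  In the
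Riemannian problem step three was left open; the three-step algebra tried in
\cite[Section~2]{Wheeler} fails by a positivity obstruction.

In this note we settle step three.  Throughout, nilpotent Lie groups are
connected and simply connected, metrics are Riemannian and left-invariant, and
closed geodesics are periodic and nonconstant.

\begin{theorem}\label{thm:main}
There is a three-step nilpotent Lie algebra \(\n=\C^3\oplus\R\) such that, for
the metric defined by the standard inner product, the curve
\[
  \gamma(t)=\exp\bigl(e^{it},\,e^{-2it},\,13e^{-it},\,0\bigr)
\]
is a closed geodesic in the corresponding group \(N\cong\R^7\).  Consequently,
some \(s\)-step nilpotent Lie group has a metric with a closed geodesic if and
only if \(s\ge3\).
\end{theorem}

A single example produces many others.

\begin{theorem}\label{thm:lift}
Let \(\pi\colon N\to N'\) be a surjective homomorphism of nilpotent Lie groups.
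Given a metric on \(N'\) and a closed geodesic of that metric, there is a metric
on \(N\) for which \(\pi\) is a Riemannian submersion and the geodesic lifts to a
horizontal closed geodesic of the same length.  In particular, the free
nilpotent group of rank \(r\) and step \(s\) has a metric with a closed geodesic
if \(r\ge4\) and \(s\ge3\), or if \(r\ge2\) and \(s\ge4\).
\end{theorem}

Our last result concerns the dimension.  In the notation of \cite{deGraaf},
\(L_{5,6}\) is the four-step algebra with nonzero brackets
\[
  [x_1,x_2]=x_3,\qquad [x_1,x_3]=x_4,\qquad [x_1,x_4]=[x_2,x_3]=x_5 .
\]

\begin{theorem}\label{thm:dim}
Let \(N\) be a nilpotent Lie group, with Lie algebra \(\n\), and let \(\gamma\)
be a closed geodesic of some metric on \(N\).
\begin{enumerate}[label=\textup{(\alph*)}]
\item Either \(\dim N\ge6\) or \(\n\cong L_{5,6}\).  In particular,
\(\dim N\ge6\) if \(N\) is three-step or is a Carnot group.
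\item If \(\gamma\) is an orbit of a one-parameter group of isometries, then
\(\dim N\ge6\).  If in addition \(N\) is three-step, then
\(\dim\n/[\n,\n]\ge4\) and \(\dim N\ge7\).
\end{enumerate}
\end{theorem}

All three bounds in (b) are attained, by \cite{Wheeler} and
Theorem~\ref{thm:main}, and six is exactly the least dimension among Carnot
groups.  For arbitrary closed geodesics on arbitrary nilpotent groups our answer
on the dimension is incomplete: we have not decided whether \(L_{5,6}\) admits
one, nor whether a six-dimensional three-step group does.  Among free nilpotent
groups, only \(r=s=3\) remains undecided.

Section~\ref{sec:search} derives the identity that leads to the example, and
Section~\ref{sec:example} proves Theorem~\ref{thm:main}.
Theorems~\ref{thm:lift} and~\ref{thm:dim} are proved in Sections~\ref{sec:lift}
and~\ref{sec:dim}.

\section{Searching for closed geodesics in step three}\label{sec:search}

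Let \(N\) be a nilpotent Lie group with a metric \(\langle\cdot,\cdot\rangle\),
and let \(\n=\n_1\supset\n_2\supset\cdots\) be the lower central series of its
Lie algebra.  A curve \(\gamma\) with left logarithmic velocity
\(u=dL_{\gamma^{-1}}\gamma'\) is a geodesic exactly when it solves the
Euler--Arnold equation
\begin{equation}\label{eq:arnold}
  \langle u',E\rangle=\langle[u,E],u\rangle\qquad\text{for all }E\in\n .
\end{equation}
Equivalently, there is a constant \(\lambda\in\n^*\), the momentum of
\(\gamma\), with
\begin{equation}\label{eq:momentum}
  \langle u(t),E\rangle=\lambda(\Ad_{\gamma(t)}E)\qquad\text{for all }E\in\n .
\end{equation}
A bar over a periodic function will denote its mean value, except in
Section~\ref{sec:example}, where it denotes complex conjugation.

Suppose that \(\n_4=0\).  Let \(\fv_j\) be the orthogonal complement of
\(\n_{j+1}\) in \(\n_j\), and use subscripts for components in
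\(\n=\fv_1\oplus\fv_2\oplus\fv_3\).  If \(\gamma=\exp W\), then
\begin{equation}\label{eq:log}
  u=W'-\frac12[W,W']+\frac16[W,[W,W']].
\end{equation}
Let \(\gamma\) be a closed geodesic.  After a left translation we may assume
that \(x:=W_1\) has mean zero.  We have \(u_1=x'\), and \(u_3\) is constant by
\eqref{eq:arnold}.  Define \(L\colon\fv_1\to\fv_2\) by
\[
  \langle LA,E\rangle=\langle[A,E],u_3\rangle
  \qquad(A\in\fv_1,\ E\in\fv_2).
\]
Testing \eqref{eq:arnold} against \(\fv_2\) gives \(u_2'=Lx'\).  Hence
\begin{equation}\label{eq:u2}
  u_2=\av{u_2}+Lx,\qquad u=x'+Lx+\av u .
\end{equation}

\begin{lemma}\label{lem:cubic}
Every closed geodesic in a nilpotent group of step at most three satisfies
\begin{equation}\label{eq:cubic}
  \av{\langle[x,x'],Lx\rangle}
  =3\Bigl(\av{|x'|^2}+\av{|Lx|^2}+2|\av u|^2\Bigr)>0 .
\end{equation}
In particular, there are no closed geodesics in step one or two.
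\end{lemma}

\begin{proof}
Write \(\Xi\) for the left side of \eqref{eq:cubic}, and put
\(\Lambda=\av{\langle[x,x'],\av u\rangle}\).  Taking \(E=x(t)\) in
\eqref{eq:arnold} and averaging gives
\begin{equation}\label{eq:cubic1}
  \av{|x'|^2}=\Lambda+\Xi+\av{|Lx|^2}.
\end{equation}
Next we average \eqref{eq:log}.  Since \(W\) is periodic, \(W'\) has mean zero,
and \([W_2,x']\) has the same mean as \([x,W_2']\).  Therefore
\[
  \av u=-\frac12\av{[x,x']}-\av{[x,W_2']}+\frac16\av{[x,[x,x']]}.
\]
The last two terms lie in \(\fv_3\), and \(W_2'=u_2+\frac12[x,x']_2\).  Pairing
with \(\av u\) yields
\begin{equation}\label{eq:cubic2}
  |\av u|^2=-\frac12\Lambda-\av{|Lx|^2}-\frac12\Xi+\frac16\Xi .
\end{equation}
Eliminating \(\Lambda\) from \eqref{eq:cubic1} and \eqref{eq:cubic2} gives the
equality in \eqref{eq:cubic}.  Its right side is positive by \eqref{eq:u2},
since \(u\ne0\).  In step at most two we have \(u_3=0\), so \(L=0\) and
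\(\Xi=0\), which is impossible.
\end{proof}

Following Wheeler \cite{Wheeler}, we look for a geodesic of the form
\(\exp(e^{tD}W_0)\), where \(D\) is a skew-symmetric derivation.  The left side
of \eqref{eq:cubic} is cubic in \(x\), so it vanishes if \(x\) runs around a
circle.  We therefore need at least two frequencies in \(\fv_1\), and they must
be in resonance.  The simplest choice is \(x=(e^{it},e^{-2it})\).  A cubic term
that detects this resonance is supplied by the complex Engel algebra, with
brackets \([X,Y]=Z\), \([X,Z]=U\), on which \(D\) can act with weights
\(1,-2,-1,0\).  We keep one real direction of \(\C U\) and add to the top
bracket multiples of the area forms of \(\C X\) and \(\C Y\).  Their
coefficients are then adjusted to solve \eqref{eq:arnold}.

\section{The example}\label{sec:example}

Let \(\n=\C^3\oplus\R\), regarded as a real vector space with its standard inner
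product.  For \(A_j=(x_j,y_j,z_j,s_j)\), define \([A_1,A_2]=(0,0,z,s)\) by
\begin{equation}\label{eq:bracket}
\begin{aligned}
  z&=8(x_1y_2-x_2y_1),\\
  s&=\im(x_1z_2-x_2z_1)+16\im(\bar x_1x_2)-2\im(\bar y_1y_2).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:liealg}
The bracket \eqref{eq:bracket} makes \(\n\) a three-step nilpotent Lie algebra,
generated by four elements.
\end{lemma}

\begin{proof}
The bracket is real bilinear and skew-symmetric, and
\[
  [A_1,[A_2,A_3]]=\bigl(0,\,0,\,0,\,8\im(x_1x_2y_3-x_1x_3y_2)\bigr).
\]
The cyclic sum of this expression is zero, which is the Jacobi identity.  The
two formulas also show that \(\n_2=\{(0,0,z,s)\}\), \(\n_3=\{(0,0,0,s)\}\) and
\(\n_4=0\).  Finally, \(\dim\n/\n_2=4\).
\end{proof}

Let \(N\cong\R^7\) be the corresponding group, and define
\[
  D(x,y,z,s)=(ix,-2iy,-iz,0).
\]
The map \(e^{tD}\) multiplies \(x,y,z\) by \(e^{it},e^{-2it},e^{-it}\).  It thus
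multiplies the first line of \eqref{eq:bracket} by \(e^{-it}\) and leaves the
second unchanged, so it is an orthogonal automorphism of \(\n\).  Put
\[
  W_0=(1,1,13,0),\qquad \gamma(t)=\exp(e^{tD}W_0).
\]
This is the curve in Theorem~\ref{thm:main}.  It is \(2\pi\)-periodic and is an
orbit of a circle of isometries.  From \eqref{eq:bracket},
\[
  DW_0=(i,-2i,-13i,0),\qquad
  [W_0,DW_0]=(0,0,-24i,-6),
\]
\[
  [W_0,[W_0,DW_0]]=(0,0,0,-24).
\]
By \eqref{eq:log}, the left logarithmic velocity of \(\gamma\) is
\[
  u(t)=e^{tD}u_0,\qquad u_0=(i,-2i,-i,-1).
\]
In particular \(\gamma\) has speed \(\sqrt7\).

Since \(e^{tD}\) is an orthogonal automorphism, it suffices to verify
\eqref{eq:arnold} at \(t=0\).  Let \(E=(\xi,\eta,\zeta,\sigma)\).  We have
\(u'(0)=Du_0=(-1,-4,-1,0)\), so
\[
  \langle u'(0),E\rangle=-\re(\xi+4\eta+\zeta).
\]
On the other hand,
\[
  [u_0,E]=\bigl(0,\,0,\,8i(2\xi+\eta),\,\re(\zeta-15\xi-4\eta)\bigr),
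\]
and hence
\[
  \langle[u_0,E],u_0\rangle
  =-8\re(2\xi+\eta)-\re(\zeta-15\xi-4\eta)
  =-\re(\xi+4\eta+\zeta).
\]
The two sides agree, so \(\gamma\) is a closed geodesic.

For \(s>3\), take the Riemannian product of \(N\) with any \(s\)-step group.
For \(s\le2\) there are no examples, by Lemma~\ref{lem:cubic}.  This proves
Theorem~\ref{thm:main}.

\section{Lifting closed geodesics}\label{sec:lift}

A horizontal lift of a closed geodesic is a geodesic, but in general it does not
close.  We close it by tilting the horizontal space, which is possible because
of the following observation.

\begin{lemma}\label{lem:mean}
Every closed geodesic in a nilpotent Lie group has \(\av u\ne0\).
\end{lemma}

\begin{proof}
The momentum \(\lambda\) is nonzero.  Let \(j\) be maximal with
\(\lambda|_{\n_j}\ne0\), and choose \(E\in\n_j\) with \(\lambda(E)\ne0\).  Since
\(\Ad_gE-E\in\n_{j+1}\) for all \(g\), equation \eqref{eq:momentum} gives
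\(\langle u(t),E\rangle=\lambda(E)\) for all \(t\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
We write \(\pi\) also for the map \(\n\to\n'\) of Lie algebras, and
\(\mathfrak k\) for its kernel.  Every nonzero ideal of a nilpotent Lie algebra
meets the centre nontrivially.  By induction on \(\dim\mathfrak k\), we may
therefore assume that \(\mathfrak k\) is central.

Let the given geodesic start at the identity and have period \(T\) and left
logarithmic velocity \(v\).  Choose a linear section
\(\sigma_0\colon\n'\to\n\) of \(\pi\), and let \(\gamma_0\) be the curve in
\(N\) starting at the identity with left logarithmic velocity \(\sigma_0v\).  It
projects to the given geodesic, so \(\gamma_0(T)=\exp C\) with
\(C\in\mathfrak k\).  By Lemma~\ref{lem:mean} there is a linear map
\(\phi\colon\n'\to\mathfrak k\) with \(\phi(T\av v)=-C\).  Put
\[
  \sigma=\sigma_0+\phi,\qquad
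  \gamma(t)=\gamma_0(t)\exp\Bigl(\phi\int_0^tv\Bigr).
\]
As \(\mathfrak k\) is central, \(\gamma\) has left logarithmic velocity
\(u=\sigma v\), and \(\gamma(T)=\gamma(0)\).  Since \(u\) is \(T\)-periodic, so
is \(\gamma\).

Choose an inner product on \(\n\) for which \(\sigma\) is isometric and
\(\sigma(\n')\perp\mathfrak k\).  Then \(\pi\) is a Riemannian submersion,
\(\gamma\) is horizontal, and for all \(E\in\n\),
\[
  \langle u',E\rangle=\langle v',\pi E\rangle
  =\langle[v,\pi E],v\rangle=\langle[u,E],u\rangle .
\]
Thus \(\gamma\) is the required closed geodesic.

The free nilpotent group of rank \(r\) and step \(s\) surjects onto the group of
Section~\ref{sec:example} if \(r\ge4\) and \(s\ge3\).  It surjects onto
Wheeler's four-step group with two generators \cite[Section~3]{Wheeler} if
\(r\ge2\) and \(s\ge4\).  This gives the last assertion.
\end{proof}

\section{Low dimensions}\label{sec:dim}

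We begin with two elementary facts.  The first is the variational argument used
for dilations in \cite[Section~1.1]{LP}, applied to an arbitrary derivation.

\begin{lemma}\label{lem:tools}
Let \(\gamma\) be a closed geodesic in a nilpotent Lie group \(N\).
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every derivation \(\delta\) of \(\n\) we have
\(\av{\langle\delta u,u\rangle}=0\).  Consequently \(\n\) has no abelian ideal
of codimension one.
\item Some quotient of \(N\) with one-dimensional centre has a metric with a
closed geodesic whose momentum is nonzero on that centre.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The automorphism generated by \(e^{\varepsilon\delta}\) carries \(\gamma\)
to a closed curve with left logarithmic velocity \(e^{\varepsilon\delta}u\).
Its energy is stationary at \(\varepsilon=0\), which gives the identity.  If
\(\mathfrak a\) is an abelian ideal of codimension one, the orthogonal
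projection onto \(\mathfrak a\) is a derivation.  The identity then forces
\(u\perp\mathfrak a\), so \(u\) is constant.  This is impossible, because
\(\exp\) is injective.

(ii) Suppose that \(\lambda\) vanishes on a nonzero central subspace
\(\mathfrak k\).  By \eqref{eq:momentum}, \(u\perp\mathfrak k\).  Give
\(\n/\mathfrak k\) the inner product of \(\mathfrak k^\perp\).  The projection
of \(u\) then solves \eqref{eq:arnold} and has the same norm as \(u\), so
\(\gamma\) projects to a closed geodesic.  Repeat this until the momentum is
injective on the centre.
\end{proof}

The main case is the three-step algebra \(L_{5,5}\), with nonzero brackets
\[
  [x_1,x_2]=x_3,\qquad [x_1,x_3]=[x_2,x_4]=x_5 .
\]

\begin{lemma}\label{lem:L55}
No metric on the group with Lie algebra \(L_{5,5}\) has a closed geodesic whose
momentum is nonzero on the centre.
\end{lemma}

\begin{proof}
The centralizer of \(\n_2\) is the nonabelian ideal
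\(\mathfrak c=\spn\{x_2,x_3,x_4,x_5\}\), and
\([\mathfrak c,\mathfrak c]=\n_3\).  Choose an orthonormal basis with
\(E_5\in\n_3\), \(E_4\in\n_2\) and \(E_2,E_3\in\mathfrak c\), and rotate
\(E_2,E_3\) so that \([E_1,E_3]\in\n_3\).  The only possibly nonzero brackets
are
\[
  [E_1,E_2]=\kappa_1E_4+\kappa_2E_5,\quad
  [E_1,E_3]=\kappa_3E_5,\quad
  [E_1,E_4]=\kappa_4E_5,\quad
  [E_2,E_3]=\kappa_5E_5,
\]
with \(\kappa_1\kappa_4\kappa_5\ne0\).

Suppose that there is such a geodesic, with \(u=\sum u^jE_j\).  Then \(u^5\) is
a nonzero constant.  The norm \(\rho\) of \((u^1,\dots,u^4)\) is also constant,
and it is positive since \(u\) is not constant.  Write
\((u^1,\dots,u^4)=\rho\,(p,q,r,z)\), so that
\[
  p^2+q^2+r^2+z^2=1 .
\]
In the time variable \(\kappa_4u^5t\), equation \eqref{eq:arnold} becomes
\begin{equation}\label{eq:system}
  p'=-Bq-cr-z,\qquad q'=Bp-br,\qquad r'=cp+bq,\qquad z'=p,
\end{equation}
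where
\[
  B=k(z+\mu),\quad k=\frac{\kappa_1\rho}{\kappa_4u^5}\ne0,\quad
  \mu=\frac{\kappa_2u^5}{\kappa_1\rho},\quad
  b=\frac{\kappa_5}{\kappa_4}\ne0,\quad c=\frac{\kappa_3}{\kappa_4}.
\]
Put \(\varphi(z)=k(\mu z+z^2/2)\).  Then
\begin{equation}\label{eq:primitives}
  (r-cz)'=bq,\qquad (\varphi(z)-q)'=br .
\end{equation}
In particular \(\av q=\av r=0\).  We shall estimate \(Z:=k\,\av{z^2q}\) from
below and from above.

\smallskip
\emph{Step 1: \(|\mu|>2\).}  The map
\[
  E_1\mapsto E_1,\quad E_2\mapsto E_2,\quad E_3\mapsto2E_3,\quad
  E_4\mapsto2E_4-\frac{\kappa_2}{\kappa_1}E_5,\quad E_5\mapsto3E_5
\]
is a derivation.  By Lemma~\ref{lem:tools}(i),
\begin{equation}\label{eq:muz}
  \mu\av z=1+\av{r^2}+\av{z^2}+3(u^5/\rho)^2>1+\av{r^2}+\av{z^2}.
\end{equation}
As \(1+z^2\ge2|z|\), this gives \(|\mu|>2\).

\smallskip
\emph{Step 2: \(Z>2\).}  Averaging the equation for \(p'\) gives
\(k\,\av{zq}=-\av z\).  Averaging \((zp)'\) then gives
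\begin{equation}\label{eq:zp}
  \av{p^2}-\av{z^2}=-\mu\av z+Z+c\,\av{zr}.
\end{equation}
A function of \(z\) multiplied by \(p=z'\) has mean zero.  Integration by parts
therefore shows that
\[
  \av{pq}=-\av{zq'}=b\,\av{zr},\qquad
  \av{Bpr}=-\av{\varphi(z)r'}=-b\,\av{\varphi(z)q}
  =b\bigl(\mu\av z-\tfrac12Z\bigr).
\]
Averaging \((qr)'=Bpr+cpq+b(q^2-r^2)\) and dividing by \(b\), we obtain
\begin{equation}\label{eq:qr}
  \av{q^2}-\av{r^2}=-\mu\av z+\tfrac12Z-c\,\av{zr}.
\end{equation}
The sum of \eqref{eq:zp} and \eqref{eq:qr} is
\[
  \tfrac32Z=1-2\av{r^2}-2\av{z^2}+2\mu\av z,
\]
and the right side exceeds \(3\) by \eqref{eq:muz}.

\smallskip
\emph{Step 3: \(|c|\le2|k|/5\).}  On the unit sphere,
\[
  |z^2q|,\ |r^2q|\le\frac2{3\sqrt3}<\frac25,\qquad
  |zrq|\le\frac1{3\sqrt3}<\frac15 .
\]
Step 2 thus implies \(|k|>5\).  By \eqref{eq:primitives}, \((r-cz)^2q\) has mean
zero, so
\[
  2c^2\le c^2Z=k\bigl(2c\,\av{zrq}-\av{r^2q}\bigr)\le\frac{2|k|}5(|c|+1).
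\]
If \(|c|\ge1\), the claim follows from \(|c|+1\le2|c|\).  If \(|c|<1\), it
follows from \(|k|>5\).

\smallskip
\emph{Step 4: \(Z<2\).}  On \([-1,1]\) we have \(|z+\mu|>1\), by Step 1.  The
function \(f(z)=z^2/(z+\mu)\) satisfies
\[
  fB=kz^2,\qquad -zf\le z^2,\qquad
  \frac{df}{dz}=1-\frac{\mu^2}{(z+\mu)^2}\in[-3,1].
\]
Averaging \((f(z)p)'\) gives
\begin{equation}\label{eq:fp}
  Z=\av{p^2\,df/dz}-\av{zf}-c\,\av{fr}\le1+|c|\,\bigl|\av{fr}\bigr| .
\end{equation}
Since \(|d\varphi/dz|=|B|\ge|k|\) on \([-1,1]\), the function
\(G=f\circ\varphi^{-1}\) is well defined on \(\varphi([-1,1])\) and has
Lipschitz constant at most \(3/|k|\).  Extend it to \(\R\) with the same
Lipschitz constant.  By \eqref{eq:primitives}, \(G(\varphi(z)-q)\,r\) has mean
zero.  Hence
\[
  \bigl|\av{fr}\bigr|
  =\Bigl|\av{\bigl(G(\varphi(z))-G(\varphi(z)-q)\bigr)r}\Bigr|
  \le\frac3{|k|}\av{|qr|}\le\frac3{2|k|}.
\]
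Now \eqref{eq:fp} and Step 3 give \(Z\le8/5\), contradicting Step 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
(a) Suppose that \(\dim N\le5\), and pass to the quotient given by
Lemma~\ref{lem:tools}(ii).  By Lemma~\ref{lem:cubic} it has step at least three.
According to the classification \cite{deGraaf}, the real nilpotent Lie algebras
of dimension at most five with step at least three and one-dimensional centre
are \(L_{5,5}\), \(L_{5,6}\), and the standard filiform algebras \(L_{4,3}\) and
\(L_{5,7}\), whose nonzero brackets are \([x_1,x_j]=x_{j+1}\) for \(j\ge2\).
The last two have an abelian ideal of codimension one and are excluded by
Lemma~\ref{lem:tools}(i).  The first is excluded by Lemma~\ref{lem:L55}.  So the
quotient is \(L_{5,6}\), and for dimensional reasons it equals \(\n\).  This
algebra is four-step.  It is not a Carnot algebra, because its associated graded
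algebra is \(L_{5,7}\).

(b) By Wilson's theorem \cite{Wilson}, the isometry group of \(N\) is
\(N\rtimes K\), where \(K\) is the group of automorphisms preserving the inner
product.  We may assume that \(\gamma(0)\) is the identity.  The one-parameter
group then has the form \(L_{\gamma(t)}\circ\alpha_t\), where \(\alpha_t\) is a
one-parameter subgroup of \(K\).  It follows that \(u(t)=e^{tD}u(0)\) for a
skew-symmetric derivation \(D\).  Here \(D\ne0\), since \(u\) is not constant.

In \(L_{5,6}\), the lower central series and the centralizer of \(\n_3\) form a
complete flag preserved by every derivation.  A skew-symmetric map preserving a
complete flag is zero.  Hence (a) gives \(\dim N\ge6\).

Finally, let \(N\) be three-step, and use the notation of
Section~\ref{sec:search}.  The derivation \(D\) preserves each \(\fv_j\).  If
\(\dim\fv_1\le3\), then \(D|_{\fv_1}\) has at most one pair of nonzero
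eigenvalues \(\pm i\omega\).  Since \(x'=u_1\) and \(x\) is periodic with mean
zero, either \(x=0\) or \(x(t+\pi/\omega)=-x(t)\).  If \(\dim\fv_2\le1\), then
\(u_2\) is constant, so \(Lx=0\) by \eqref{eq:u2}.  In each case the left side
of \eqref{eq:cubic} vanishes, contrary to Lemma~\ref{lem:cubic}.  Thus
\(\dim\fv_1\ge4\) and \(\dim\fv_2\ge2\).  As \(\dim\fv_3\ge1\), we conclude that
\(\dim N\ge7\).
\end{proof}

\end{document}
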